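\documentclass[letterpaper]{amsart}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\J}{\mathcal J}
\newcommand{\B}{\mathcal B}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\id}{id}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\title{Uniformization of Julia sets beyond geometric finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which Julia sets can be mapped onto a Schottky set by a quasiconformal homeomorphism of the sphere, for all rational maps whose recurrent critical points do not accumulate on boundaries of Fatou components. This was previously known for geometrically finite maps. Our dynamical criterion is sufficient for every rational map, but it is not always necessary: we construct a Julia set that is quasiconformally equivalent to a round carpet although a recurrent critical point accumulates on the boundary of an attracting basin. We also solve the corresponding problem for David homeomorphisms, in a class that contains all geometrically finite maps.
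\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Uniformization by Schottky sets}

A \textit{Schottky set} is the complement in $\widehat\C$ of at least three disjoint open geometric disks. We study when a Julia set can be mapped onto a Schottky set by a quasiconformal or a David homeomorphism of the sphere.

For Sierpi\'nski carpets, Bonk \cite{Bon11} gave a sufficient condition for quasiconformal uniformization. Bonk--Lyubich--Merenkov \cite{BLM16} verified it for subhyperbolic maps. Qiu--Yang--Zeng \cite{QYZ19} verified it whenever no critical orbit accumulates on the boundary of a Fatou component. Luo and Ntalampekos \cite{LN24a} solved both the quasiconformal and the David problem for gasket Julia sets that contain no critical points. Ntalampekos \cite{Nta25} then reduced the quasiconformal problem for any family of Jordan regions to the problem for pairs. With this tool, Luo and Ntalampekos \cite{LN26} solved the quasiconformal problem for all geometrically finite maps. To our knowledge, \cite{LN26} and \cite{LN24a} contain the most general characterizations so far in the quasiconformal and the David case, respectively.

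\begin{definition}
A compact set $K\subset\widehat\C$ is a \textit{packing} if it has at least three complementary components and the following hold.
\begin{enumerate}
\item The complementary components are Jordan regions.
\item Two of them have at most one common boundary point, called a \textit{contact point}.
\item Three of them never have a common boundary point.
\end{enumerate}
\end{definition}

Carpets and gaskets are packings. So is the image of a Schottky set under any homeomorphism of the sphere, so nothing is lost by considering only packings. Following \cite{LN24a}, we call a packing \textit{fat} if the two components at each contact point are \textit{tangent} there. This means that for each $\varepsilon>0$ they contain small opposite sectors of opening $\pi-\varepsilon$ with vertex at that point.

Let $R$ be a rational map of degree at least $2$ with Julia set $\J$. We write $P$ for the closure of the union of the forward orbits of the critical values, and $\B$ for the union of the boundaries of the Fatou components. A point $c$ is \textit{recurrent} if it lies in its $\omega$-limit set $\omega(c)$. The \textit{multiplicity} of a parabolic point is one more than its number of attracting petals. We call $v\in\J$ \textit{uniformly buried} if
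$$\inf_U \frac{\dist(v,U)}{\diam U}>0,$$
where $U$ ranges over the Fatou components.

\begin{theorem}[QC uniformization]\label{thm:QC}
Let $R$ be a rational map whose Julia set $\J$ is a packing. Suppose that $\omega(c)\cap\B=\emptyset$ for each recurrent critical point $c$. Then the following are equivalent.
\begin{enumerate}[label=\normalfont(\arabic*)]
\item (Quasiconformal uniformization) A quasiconformal homeomorphism of $\widehat\C$ maps $\J$ onto a Schottky set.
\item (Geometric criterion) $\J$ is fat, the Fatou components are quasidisks, and each critical value in $\J$ is uniformly buried.
\item (Dynamical criterion) All parabolic cycles have multiplicity $3$, each contact point is eventually mapped to one of them, and the closure of the orbit of each critical point in $\J$ is disjoint from $\B$.
\end{enumerate}
Moreover, $(3)\Rightarrow(1)\Rightarrow(2)$ without any assumption on recurrent critical points.
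\end{theorem}

The hypothesis holds whenever $\J$ contains no recurrent critical point. In particular, the theorem contains the characterizations in \cite[Theorem 1.2]{LN24a} and \cite[Theorem 1.1]{LN26}. It also answers Question (Q2) of \cite{QYZ19} for semi-hyperbolic maps. For these maps, \cite[Theorem 1.2]{QYZ19} shows that accumulation on $\B$ violates Bonk's separation condition. That condition is not necessary for uniformization, so the question remained.

In our second result, critical points are allowed to lie in $\B$.

\begin{theorem}[David uniformization]\label{thm:D}
Let $R$ be a rational map whose Julia set $\J$ is a packing, and suppose that $P\cap\B$ is finite. Then the following are equivalent.
\begin{enumerate}[label=\normalfont(\arabic*)]
\item (David uniformization) A David homeomorphism of $\widehat\C$ maps $\J$ onto a Schottky set.
\item (Geometric criterion) The Fatou components are quasidisks.
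\item (Dynamical criterion) No parabolic cycle has multiplicity $2$.
\end{enumerate}
\end{theorem}

The hypothesis holds for every geometrically finite map. The equivalence was proved in \cite[Theorem 1.3]{LN24a} when $\J$ contains no critical points and is a gasket, so that its contact graph is connected. As a consequence of Theorem \ref{thm:D}, a subhyperbolic Julia set can be mapped onto a Schottky set by a homeomorphism of the sphere if and only if it is a packing.

\subsection{Recurrent critical points}

One would like the dynamical criterion of Theorem \ref{thm:QC} to characterize quasiconformal uniformization for all rational maps. This is false.

\begin{theorem}[Sharpness]\label{thm:ex}
There exists $\lambda\neq0$ such that $R(z)=(z+\lambda)^4/z^2$ has the following properties.
\begin{enumerate}[label=\normalfont(\arabic*)]
\item The critical point $c=\lambda$ is recurrent, and $\omega(c)$ meets the boundary of the immediate basin of $\infty$.
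\item The Fatou components are uniformly relatively separated uniform quasidisks. In particular, a quasiconformal homeomorphism of $\widehat\C$ maps $\J$ onto a round Sierpi\'nski carpet.
\end{enumerate}
\end{theorem}

Thus the hypothesis of Theorem \ref{thm:QC} cannot be dropped, and the converse of \cite[Theorem 1.1]{QYZ19} fails. We do not obtain a necessary and sufficient dynamical condition for maps that violate this hypothesis. We also leave open whether such an example can be a gasket, and what happens to Theorem \ref{thm:D} when $P\cap\B$ is infinite.

\subsection{Proof outline}

The necessary conditions are proved in Section \ref{sec:crit}. Near a critical point, a Fatou component that is relatively close to the critical value lifts to two components that nearly touch at an angle. No quasiconformal map can make such a pair round. As in \cite{QYZ19}, Ma\~n\'e's theorem produces such components whenever a critical orbit accumulates on $\B$.

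The two sufficiency statements are proved together. In Section \ref{sec:surg} we change the complex structure in sectors at the repelling and critical contact points, adapting Ha\"issinsky's parabolic surgery \cite{Hai98}. The new map need not be rational. However, it is holomorphic off a small forward invariant set, and every contact point now carries a holomorphic parabolic germ. In Section \ref{sec:proof} we show that these properties suffice for the pairwise criterion of \cite{Nta25}. The reduction to pairs and the use of parabolic germs follow the strategy of \cite{LN26}.

Theorem \ref{thm:ex} is proved in Section \ref{sec:ex}. We arrange that one backward orbit of Fatou components passes near the critical point infinitely often, each time in the position of an invariant lune of a quadratic polynomial. The critical orbit of that polynomial converges to a vertex of the lune, and yet pulling the lune back does not distort it.

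\section{Preliminaries on quasiconformal geometry}

Distances are spherical, except in local estimates and in statements about $\C$. The \textit{relative distance} of two sets is
$$\Delta(A,B)=\frac{\dist(A,B)}{\min\{\diam A,\diam B\}}.$$
A family of sets is \textit{uniformly relatively separated} if $\Delta$ is bounded below on it. We use the standard properties of quasiconformal maps and quasidisks freely; see \cite{AIM09, Bon11}. For an arc $I\subset\C$ with endpoints $a,b$ we put $\tau(I)=\diam I/|a-b|$. By Ahlfors' theorem \cite{Ahl63}, a Jordan curve in $\C$ is a quasicircle if and only if any two of its points bound an arc with $\tau$ uniformly bounded.

\subsection{Pairs of quasidisks}

Two disjoint Jordan regions with distinct boundaries are \textit{$K$-circularizable} if some $K$-quasiconformal homeomorphism of $\widehat\C$ maps both onto geometric disks.

\begin{theorem}[{\cite[Theorem 1.1]{Nta25}}]\label{thm:pairs}
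Let $U_i$, $i\in I$, be at least two disjoint Jordan regions with distinct boundaries. If all pairs $U_i,U_j$, $i\ne j$, are $K$-circularizable for the same $K$, then a quasiconformal homeomorphism of $\widehat\C$ maps every $U_i$ onto a geometric disk.
\end{theorem}

Part (ii) of the next lemma is a variant of \cite[Theorem 1.3 and Lemma 3.3]{Nta26}.

\begin{lemma}\label{lem:strip}
Two disjoint $K$-quasidisks $U,V$ are $K'(K,M)$-circularizable in each of the following cases.
\begin{enumerate}[label=\normalfont(\roman*)]
\item $\Delta(U,V)\geq1/M$.
\item $U\supset\{\Im z>M\}$, $V\supset\{\Im z<-M\}$, and the Euclidean distance between $U$ and $V$ is at least $1/M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Case (i) follows from \cite[Theorem 1.1]{Bon11}. In case (ii), all constants below depend only on $K$ and $M$. Let $\psi$ map $\Sigma=\C\setminus(\overline U\cup\overline V)$ conformally onto $\{|\Im z|<1\}$, sending $\partial U$ and $\partial V$ to the two sides. These two curves admit bi-Lipschitz reflections \cite{Ahl63}. Reflecting once in each, we extend $\psi$ to a quasiconformal map onto $\{|\Im z|<3\}$. Its domain contains a $2\varepsilon$-neighborhood of $\Sigma$ and lies in a horizontal strip of bounded width.

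Hence $\psi$ is uniformly quasisymmetric on disks of radius $\varepsilon$ centered in $\overline\Sigma$, and $\psi^{-1}$ is uniformly quasisymmetric on unit disks centered in $\psi(\overline\Sigma)$. The images of these disks are roughly round and lie in a strip, so they have bounded diameter. Thus both maps are uniformly continuous there.

Two points $z,w\in\partial U$ bound an arc of diameter $O(|z-w|)$ in a strip. So they are joined in $\partial U$ by an $\varepsilon$-chain of $O(|z-w|+1)$ points. It follows that $|\psi(z)-\psi(w)|\asymp|z-w|$ when $|z-w|\geq\varepsilon/2$. Together with the local estimate, this shows that $\psi|_{\partial U}$ is quasisymmetric, and the same holds for $\psi|_{\partial V}$. Extend $\psi|_\Sigma$ to $U$ and $V$ by the Beurling--Ahlfors theorem. The resulting map is quasiconformal because quasicircles are removable.
\end{proof}

We also use the following standard consequence of Koebe's distortion theorem.

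\begin{lemma}\label{lem:ext}
If $N'\Subset N$ are Jordan regions and $g$ is univalent on $N$, then $g|_{N'}$ extends to a $K$-quasiconformal homeomorphism of $\widehat\C$. Here $K$ depends only on a lower bound for the modulus of $N\setminus\overline{N'}$. If $N=\D$, $N'=r\D$ and $g(\D)\subset\C$, the extension can be taken to fix $\infty$, with $K=1+O(r)$ as $r\to0$.
\end{lemma}

\subsection{David maps}

For a Beltrami coefficient $\mu$ put $K_\mu=(1+|\mu|)/(1-|\mu|)$. We call $\mu$ a \textit{David coefficient} if $\exp(aK_\mu)$ is integrable in the spherical measure for some $a>0$. A \textit{David map} is an orientation-preserving homeomorphism of class $W^{1,1}_{\mathrm{loc}}$ with such a coefficient. We need three facts.
\begin{itemize}
\item Each David coefficient on $\widehat\C$ is the coefficient of a David homeomorphism of $\widehat\C$ \cite[Theorem 20.6.2]{AIM09}.
\item Two David maps on an open set with the same coefficient differ by post-composition with a conformal map \cite[Theorem 20.4.19]{AIM09}.
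\item Post-composition with a quasiconformal map preserves David maps, and pre-composition does so locally \cite[Proposition 2.5]{LMMN25}.
\end{itemize}

\subsection{Parabolic contacts}

Let $U,V$ be disjoint Jordan regions whose closures meet only at $p\in\C$. We call $p$ a \textit{parabolic contact} if there is a holomorphic germ $G$ fixing $p$, with multiplier $1$ and multiplicity $3$, such that $G$ preserves the germs of $U$ and $V$ at $p$ and each of $U,V$ contains an attracting petal of $G$. By the Leau--Fatou flower theorem, $U$ and $V$ are then tangent at $p$. Part (i) below also follows from \cite[Theorem 1.6]{LN26}.

\begin{lemma}\label{lem:germ}
Let $p$ be a parabolic contact of $U,V$ with germ $G$.
\begin{enumerate}[label=\normalfont(\roman*)]
\item If $U$ and $V$ are quasidisks, then they are circularizable.
\item Let $\gamma$ be a local parametrization of $\partial U$ with $\gamma(0)=p$ and $G(\gamma(t))=\gamma(dt)$ for some $d>1$. For each $\eta>0$, the quantity $\tau(\gamma(I))$ is bounded over all intervals $I$ near $0$ with $|I|\geq\eta\dist(0,I)$.
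\end{enumerate}
Statement {\normalfont(ii)} also holds when $G$ is a repelling germ at $p$ that preserves $\partial U$.
\end{lemma}

\begin{proof}
For a repelling germ, linearize and rescale by an iterate of $G$ until the interval has definite length. The bound then follows from compactness.

In the parabolic case we may assume that $G(z)=z+z^3/2+\cdots$. In sectors around the repelling directions $\pm\R_+$ there are Fatou coordinates $\Phi_\pm$ with $\Phi_\pm\circ G=\Phi_\pm-1$. They satisfy $\Phi_\pm\sim z^{-2}$ and $\Phi_\pm'\sim-2z^{-3}$ as $z\to0$.

Put $\Xi_0(re^{i\theta})=r^{-2}e^{-ib(\theta)}$, where $b$ is a piecewise linear increasing homeomorphism with $b(\theta)=2\theta$ near $0$ and $b(\theta+\pi)=b(\theta)+\pi$. This map is quasiconformal and equals $\pm z^{-2}$ near the directions $\pm\R_+$. Using a cutoff in $\theta$, interpolate between $\Xi_0$ and $\pm\Phi_\pm$. We obtain a map $\Xi$ that equals $\pm\Phi_\pm$ in narrower sectors. The differential of $\Xi\circ\Xi_0^{-1}$ tends to the identity at $\infty$. So the germ of $\Xi$ at $0$ extends to a quasiconformal homeomorphism of $\widehat\C$.

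Each of $\partial U,\partial V$ reaches $0$ along one invariant arc in each repelling sector. Hence each of $\Xi(\partial U),\Xi(\partial V)$ has a right end invariant under $\zeta\mapsto\zeta+1$ and a left end invariant under $\zeta\mapsto\zeta-1$. The two curves therefore lie in a horizontal strip at positive distance from each other. Lemma \ref{lem:strip}(ii) gives (i).

For (ii) it suffices to work in the coordinate $1/\Xi$, which is quasisymmetric. For a suitable choice of sign, $\Xi(\gamma(d^{-s}))\mp s$ is periodic in $s$. Suppose that $I=[d^{-s'},d^{-s}]$, so that $s'-s\geq\log_d(1+\eta)$. By periodicity and injectivity, the endpoints of $\Xi(\gamma(I))$ are at distance $\asymp s'-s$. In the coordinate $1/\Xi$, the distance between the endpoints and the diameter are then both $\asymp1/s-1/s'$. Negative intervals are treated in the same way. If $0\in I$, the endpoints lie in nearly opposite directions from $0$, or one of them is $0$. In this case the diameter is comparable to the larger of their moduli.
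\end{proof}

\section{Geometric and dynamical criteria}\label{sec:crit}

In this section $\J$ is a packing. For standard facts from complex dynamics we refer to \cite{Mil06}.

\begin{lemma}\label{lem:basic}
The following statements are true.
\begin{enumerate}[label=\normalfont(\roman*)]
\item $\B$ is completely invariant. A non-critical contact point is mapped to a contact point. A critical point in $\B$ is a contact point of local degree $2$, and none of its forward images is a contact point.
\item A contact point whose orbit contains no critical point is eventually periodic. There are finitely many periodic contact points.
\item Each periodic point in $\B$ is repelling or parabolic. A parabolic point either has multiplicity $2$, and then its basins are not quasidisks, or has multiplicity $3$, and then it is a parabolic contact.
\item If a contact point $x$ of $U,V$ is a repelling periodic point, then for all small $r$ the set $B(x,r)\setminus(U\cup V)$ contains a disk of radius $\asymp r$.
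\end{enumerate}
\end{lemma}

\begin{proof}
In the coordinates given by Riemann maps, $R\colon\overline U\to\overline{R(U)}$ is a finite Blaschke product. So it is locally injective at points of $\partial U$. Hence, if $R(z)\in\partial V$, the $\deg_zR$ local preimages of $V$ at $z$ lie in distinct Fatou components. Let $\nu(z)\leq2$ be the number of Fatou components with $z$ on their boundary. We obtain $\nu(z)=\deg_zR\cdot\nu(R(z))$, which gives (i).

Part (ii) follows from (i) and Sullivan's theorem, since a pair of components has at most one contact point.

For (iii), let $x\in\partial U$ be periodic. Then $U$ is periodic, and we may assume that both are fixed. The corresponding boundary fixed point of the Blaschke product either attracts $\D$ or is repelling. In both cases an invariant path in $U$ lands at $x$, and the Snail Lemma shows that $x$ is repelling or parabolic. Distinct attracting petals lie in distinct Fatou components, so there are at most two. If there is only one, the complement of the basin has a cusp.

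For (iv), a linearizing neighborhood of $x$ contains a disk that is eventually mapped into a Fatou component outside the cycles of $U$ and $V$. Pull this disk back towards $x$.
\end{proof}

\begin{lemma}\label{lem:omega}
If $c\in\J$ has an infinite orbit, then $\omega(c)\cap\B$ is empty or infinite.
\end{lemma}

\begin{proof}
Suppose that $Y=\omega(c)\cap\B$ is finite and non-empty. Since $R(\omega(c))=\omega(c)$ and $\B$ is completely invariant, $R(Y)=Y$. So $Y$ consists of repelling or parabolic cycles. Choose a closed neighborhood $O$ of $Y$ such that every point of $\J$ whose orbit stays in $O$ belongs to $Y$.

The orbit of $c$ leaves $O$ infinitely often, and it also comes arbitrarily close to $Y$. Consider the last orbit point outside $O$ before each close approach. These points accumulate at some $z\in\omega(c)\setminus Y$. Either an iterate of $z$ lies in $Y$, or the orbit of $R(z)$ stays in $O$ and so $R(z)\in Y$. In both cases $z\in\B$, a contradiction.
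\end{proof}

\begin{proposition}\label{prop:12}
In Theorem \ref{thm:QC}, $(1)\Rightarrow(2)$ for every $R$.
\end{proposition}

\begin{proof}
Assume (1). Then the Fatou components are uniform quasidisks, and the following cannot happen.
\begin{enumerate}[label=$(*)$]
\item There are Fatou components $U_k\neq V_k$, points $z_k$ and radii $r_k\to0$ with these properties. Both components are at distance $o(r_k)$ from $z_k$, their diameters divided by $r_k$ tend to $\infty$, and $B(z_k,r_k)\setminus(U_k\cup V_k)$ contains a disk of radius $\asymp r_k$.
\end{enumerate}
Indeed, $(*)$ is invariant under quasisymmetric maps. For geometric disks, the rescaled pairs would subconverge to complementary half-planes.

Let $c\in\J$ be a critical point of local degree $m$, and suppose that $v=R(c)$ is not uniformly buried. Choose components $W_k$ and radii $s_k\to0$ with $\dist(v,W_k)=o(s_k)$ and $s_k=o(\diam W_k)$. Since the $W_k$ are uniform quasidisks, $B(v,s_k)\setminus W_k$ contains a disk of radius $\asymp s_k$.

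After passing to a subsequence, either $\diam W_k\to0$, or $W_k$ is constant and $v\in\partial W_k$. In both cases the $m$ local preimages of $W_k$ near $c$ lie in distinct Fatou components. In the first case this holds because $W_k$ is simply connected and omits $v$. In the second it was shown in the proof of Lemma \ref{lem:basic}. Near $c$ the map $R$ is $z\mapsto z^m$ in conformal coordinates. Hence two of these components satisfy $(*)$ with $z_k=c$ and $r_k\asymp s_k^{1/m}$. This contradiction shows that each critical value in $\J$ is uniformly buried.

In particular, $\B$ contains no critical point, so each contact point is eventually periodic. By Lemma \ref{lem:basic}(iv) and $(*)$, periodic contact points are not repelling. By Lemma \ref{lem:basic}(iii) they are parabolic contacts. Tangency is preserved by conformal maps, so $\J$ is fat.
\end{proof}

\begin{theorem}[{\cite[Theorem II]{Man93}; see also \cite[Section 2.3]{QYZ19}}]\label{thm:mane}
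Let $y\in\J$ be neither parabolic nor in the $\omega$-limit set of a recurrent critical point. For each $\varepsilon>0$ there are a disk $D$ centered at $y$ and $d\geq1$ with the following property. For all $n\ge0$, each component of $R^{-n}(D)$ is simply connected, has diameter at most $\varepsilon$, and is mapped onto $D$ with degree at most $d$.
\end{theorem}

\begin{proposition}\label{prop:23}
Under the hypothesis of Theorem \ref{thm:QC}, $(2)\Rightarrow(3)$.
\end{proposition}

\begin{proof}
Assume (2). Then $\B$ contains no critical point. By Lemma \ref{lem:basic}, all parabolic cycles have multiplicity $3$ and each contact point is eventually parabolic.

Let $v\in\J$ be a critical value and suppose that $\omega(v)$ meets $\B$. Since $v\notin\B$, the orbit of $v$ is infinite. By Lemma \ref{lem:omega}, $\omega(v)$ contains a non-parabolic point $y$ on the boundary of a Fatou component $W$. Apply Theorem \ref{thm:mane} with a small $\varepsilon$ to obtain a disk $D\not\supset W$.

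For small $s$, choose $n$ with $R^{\circ n}(v)\in B(y,s)$. Let $D'\supset D_s'$ be the components of the preimages of $D$ and $B(y,s)$ under $R^{\circ n}$ that contain $v$. The modulus of $D'\setminus\overline{D'_s}$ is at least $1/d$ times that of $D\setminus\overline{B(y,s)}$, so it tends to $\infty$ as $s\to0$. The set $D'_s$ meets a Fatou component $W'$ with $R^{\circ n}(W')=W$, and $W'\not\subset D'$. Therefore
$$\dist(v,W')\leq\diam D'_s=o(\diam W')\quad\text{as }s\to0.$$
This contradicts the assumption that $v$ is uniformly buried.
\end{proof}

\section{David surgery at contact points}\label{sec:surg}

We normalize $R$ so that $\infty$ lies in the Fatou set.

\begin{proposition}\label{prop:surg}
Suppose that $\J$ is a packing, $P\cap\B$ is finite, and no parabolic cycle has multiplicity $2$. After replacing $R$ by an iterate, each periodic Fatou component is a fixed attracting or parabolic basin. Moreover, there are a David homeomorphism $\phi$ of $\widehat\C$ fixing $\infty$ and a closed set $Q$ such that $F=\phi\circ R\circ\phi^{-1}$ has the following properties.
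\begin{enumerate}[label=\normalfont(\arabic*)]
\item $F(Q)\subset Q$ and $Q$ contains a neighborhood of $\infty$. The set $Q\cap\phi(\B)$ is finite, and $Q$ meets only finitely many components of $\widehat\C\setminus\phi(\J)$.
\item $F$ is holomorphic and locally injective off $Q$.
\item Let $U$ be a Fatou component and $z\in Q\cap\phi(\partial U)$. There is a germ $G$ fixing $z$ and preserving $\phi(\partial U)$ that is either repelling or the germ of a parabolic contact. For some $k\geq0$ the point $F^{\circ k}(z)$ is fixed, and $F^{\circ k}\circ G=F^{\circ(k+1)}$ on $\phi(\partial U)$ near $z$.
\item Each contact point of $\phi(\J)$ is a parabolic contact.
\end{enumerate}
Properties {\normalfont(1)--(3)} can also be achieved with $\phi=\id$. So can {\normalfont(4)}, if each contact point of $\J$ is eventually mapped to a parabolic cycle.
\end{proposition}

\begin{proof}
There are no Herman rings, since $\J$ is a packing. There are no Siegel disks, since their boundaries would lie in $P$. By Lemma \ref{lem:omega}, $P\cap\B$ consists of the parabolic points and the finite forward orbits of the critical contact points. Pass to an iterate that fixes all periodic Fatou components, all periodic contact points and all periodic points in $P\cap\B$. The parabolic multipliers are then equal to $1$.

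Let $X$ be the finite set of contact points that are critical or repelling fixed points. By Lemma \ref{lem:basic}(i), $X\cap P=\emptyset$.

\smallskip
\noindent\textit{Step 1: A repelling germ at each point of $X$.}
Let $x\in X$ be the contact point of $U$ and $V$. If $x$ is fixed, put $T_x=R$.

If $x$ is critical, some $q=R^{\circ k}(x)$ is fixed. It is not a contact point, so it is repelling. The map $R^{\circ k}$ has local degree $2$ at $x$. Hence the germ of $R$ at $q$ has two lifts to $x$, and they differ by the involution that interchanges $U$ and $V$. Let $T_x$ be the lift that preserves the germs of $U$ and $V$. It is repelling, and $R^{\circ k}\circ T_x=R^{\circ(k+1)}$.

Each of $U,V$ contains a smooth $T_x$-invariant arc landing at $x$. To see this, linearize the Blaschke product at its repelling fixed point, and lift the resulting arc if $x$ is critical. In the quotient torus of $T_x$, these arcs project to disjoint simple closed curves. We straighten thin annuli around them by a diffeomorphism of tori and lift it. This gives a quasiconformal coordinate $\chi_x$ at $x$ in which $T_x$ is $z\mapsto e^{1/2}z$, and in which the two \textit{sectors}
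$$\{z\ne0:|\arg z\mp\pi/2|\leq\pi/4\}$$
lie in $U$ and $V$, respectively, near $0$. We call the two complementary sectors the \textit{channels}.

\smallskip
\noindent\textit{Step 2: The local model.}
For small $z$ write $z^2=e^{-s-i\theta}$ with $-\pi/2\leq\theta<3\pi/2$. On the channels, where $|\theta|\le\pi/2$, put $\zeta=s+i\theta$. As $\theta$ runs from $\pi/2$ to $3\pi/2$, let $\zeta$ run with constant speed along the long arc of the circle $|\zeta|=|s+i\pi/2|$ from $s+i\pi/2$ to $s-i\pi/2$.

Then $m(z)=\zeta^{-1/2}$ has a continuous branch that is a homeomorphism near $0$. It is conformal on the channels. On the sectors its distortion is $\asymp s$, because $|\partial_s\zeta|\asymp1$, $|\partial_\theta\zeta|\asymp s$, and these two vectors are nearly orthogonal. On the channels, $m$ conjugates $z\mapsto e^{1/2}z$ to
$$G_0(w)=w/\sqrt{1-w^2}=w+w^3/2+\cdots,$$
since both maps act as $\zeta\mapsto\zeta-1$. The images of the two sectors contain the two attracting petals of $G_0$.

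Put $\psi_x=m\circ\chi_x$ and $\widetilde T_x=\psi_x^{-1}\circ G_0\circ\psi_x$. The germ $\widetilde T_x$ is locally quasiconformal off $x$, equals $T_x$ on the channels, and preserves each sector. Since $\chi_x$ is bi-H\"older, the distortion of $\psi_x$ at $z$ is $O(\log(1/|z-x|))$.

\smallskip
\noindent\textit{Step 3: The Beltrami coefficient.}
Let $S$ be the compact set that consists of $X$ and the sectors at its points, truncated to small disjoint neighborhoods. Then $S\cap\J=X$. On $S$ let $\mu_0$ be the Beltrami coefficient of the maps $\psi_x$. If the orbit of $z$ first enters $S$ at time $n\geq0$, put $\mu(z)=((R^{\circ n})^*\mu_0)(z)$. Otherwise put $\mu(z)=0$. Then $R^*\mu=\mu$ almost everywhere off $S$.

Fix a closed disk $D_\infty$ around $\infty$ in the Fatou set. Choose $\rho>0$ such that, for each $x\in X$, the disk $B(x,2\rho)$ avoids $P$ and the forward orbit of $D_\infty$. Choose a disk $D_x\subset B(x,\rho)$ in the Fatou set that is disjoint from its forward images. Let $g$ range over the inverse branches of all iterates of $R$ on $B(x,2\rho)$. The sets $g(D_x)$ are disjoint and omit $D_\infty$, so Koebe's theorem gives
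$$\sum_g\area g(B(x,r))\leq Cr^2\sum_g\area g(D_x)\leq C'r^2\quad\text{for }r\leq\rho.$$
If $K_\mu(z)>M$, then the orbit of $z$ enters some $B(x,Ce^{-M/C})$. Hence the area of $\{K_\mu>M\}$ decays exponentially in $M$, and $\mu$ is a David coefficient. Let $\phi$ be a David homeomorphism with coefficient $\mu$ that fixes $\infty$. By uniqueness, $F$ is holomorphic off $\phi(S)$.

\smallskip
\noindent\textit{Step 4: Verification of the properties.}
Let $Q_0$ be the closure of the union of the forward orbits of $S$, $D_\infty$ and the critical points, including these sets themselves. Put $Q=\phi(Q_0)$. Then (2) holds.

If $x\in X$ is fixed, the truncated sectors at $x$ are mapped into their union with a compact subset of the Fatou set. If $x$ is critical, the same is true of their images at $q$. Orbits of compact subsets of the Fatou set converge uniformly to attracting or parabolic points. Hence $Q_0\cap\B=X\cup(P\cap\B)$, and (1) follows.

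We claim that $\widetilde T_x$ preserves $\mu$ near $x$. On the sectors this holds because $\mu$ is the coefficient of $\psi_x$ and $G_0$ is holomorphic. On the channels it is clear when $x$ is fixed. When $x$ is critical, the forward images of $x$ are not in $S$. So on the channels $\mu=(R^{\circ k})^*\mu=(R^{\circ(k+1)})^*\mu$, and therefore
$$T_x^*\mu=(R^{\circ k}\circ T_x)^*\mu=\mu.$$

Thus $G_x=\phi\circ\widetilde T_x\circ\phi^{-1}$ is conformal in a punctured neighborhood of $\phi(x)$, and hence at $\phi(x)$. It is topologically conjugate to $G_0$. The Snail Lemma, applied to $G_x$ and its inverse, shows that the multiplier is $1$. The fixed point index shows that the multiplicity is $3$. The attracting petals lie in the images of the two sectors. So $\phi(x)$ is a parabolic contact. This also gives (3) at $\phi(x)$, because $\widetilde T_x=T_x$ on $\J$.

The remaining points of $Q\cap\phi(\B)$ are parabolic fixed points of $F$, or are mapped locally conformally to repelling fixed points of $F$. This completes (3). By Lemma \ref{lem:basic}, each contact point of $\J$ reaches $X$ or a parabolic point. Until it does, its orbit avoids $S$ and the critical points. Pulling back the parabolic germ gives (4).

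For the last statement, take $\phi=\id$ and $Q=Q_0$, and use the germs $T_x$ in (3). If all contact points are eventually parabolic, then $X=\emptyset$ and (4) holds as well.
\end{proof}

\section{Proof of the uniformization theorems}\label{sec:proof}

Let $\phi,F,Q$ be as in Proposition \ref{prop:surg}. In this section a \textit{region} is the image under $\phi$ of a Fatou component. Its \textit{rank} is the number of iterations needed to reach a fixed region. There are finitely many regions of each rank. By (1) and (2), all inverse branches of iterates of $F$ on a disk disjoint from $Q$ are conformal and omit $\infty$.

\begin{lemma}\label{lem:qd}
Properties {\normalfont(1)--(3)} of Proposition \ref{prop:surg} imply that each region is a quasidisk.
\end{lemma}

\begin{proof}
Consider the boundaries $\Gamma$ of the regions of rank at most $r$, for a fixed $r$. On a fixed boundary, $F$ is conjugate to a Blaschke product whose Julia set is the circle, and hence to $t\mapsto dt$ on $\R/\Z$ with $d\geq2$. Lifting these parametrizations, we parametrize each $\Gamma$ by $\R/\Z$ so that $F$ has constant integer slope on it.

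For an arc $I\subset\Gamma$ let $|I|$ be its parameter length. Let $\delta(I)$ be its parameter distance to the finite set $\Gamma\cap Q$, with $\delta(I)=1$ if that set is empty. We choose two constants.
\begin{itemize}
\item Choose $\rho>0$ so small that $F$ multiplies $|I|$ and $\delta(I)$ by the same factor whenever $|I|<\delta(I)<\rho$.
\item Choose $\eta\in(0,1)$ so small that each arc with $|I|<\eta$ and $\delta(I)\geq\rho$ has $|F(I)|\leq1/2$ and lies in a disk $B$ such that $2B\cap Q=\emptyset$ and $F$ is univalent on $2B$.
\end{itemize}

Call $I$ \textit{large} if $|I|\geq\eta\delta(I)$. We claim that $\tau$ is bounded on large arcs of length at most $1/2$. For arcs of definite length this follows from compactness. A short large arc is close to a point $z\in\Gamma\cap Q$. By (3), the germ at $z$ multiplies the parameter distance from $z$ by a constant $d\geq2$, so Lemma \ref{lem:germ}(ii) applies.

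Now let $I$ be an arc that is not large, and put $I_n=F^{\circ n}(I)$. Let $n\geq1$ be the first time at which $I_n$ is large. By the choice of $\rho$ we have $\delta(I_{n-1})\geq\rho$. Apply Koebe's theorem on the disk $2B$ associated with $I_{n-1}$, first to a branch of $F^{-(n-1)}$ and then to $F$. We obtain
$$\tau(I)\leq C\tau(I_{n-1})\leq C^2\tau(I_n).$$
So $\tau$ is bounded on all arcs of length at most $1/2$, and each $\Gamma$ is a quasicircle.
\end{proof}

\begin{lemma}\label{lem:unif}
Properties {\normalfont(1)--(4)} of Proposition \ref{prop:surg} imply that all pairs of regions are $K$-circularizable for the same $K$.
\end{lemma}

\begin{proof}
Each individual pair is circularizable, by Lemmas \ref{lem:qd}, \ref{lem:strip}(i) and \ref{lem:germ}(i). Choose $r$ such that the regions of rank $r$ have closures disjoint from $Q$. For each such region $W$ fix a Jordan neighborhood $N_W$ of $\overline W$ that avoids $Q$. Every region of higher rank is the image of some $W$ under an inverse branch that is conformal on $N_W$. By Lemma \ref{lem:ext}, the regions are uniform quasidisks.

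Let $V\neq V'$ be regions, where $V$ has rank $r+k\geq r$ and the rank of $V'$ is not larger. This excludes only finitely many pairs. Put $W=F^{\circ k}(V)$ and $W'=F^{\circ k}(V')$. There are finitely many possibilities for $(W,W')$, so we may fix them. Let $g$ be the branch of $F^{-k}$ on $N_W$ with $g(W)=V$.

We choose a neighborhood $N'\Subset N_W$ of $\overline W$ as follows. If $W'$ equals $W$ or does not touch it, we require that $N'\cap W'\subset W$. Otherwise, take a quasiconformal map $h$ with $h(W)=\{\Im z<-1\}$ and $h(W')=\{\Im z>1\}$. For a large $M$, put
$$N'=h^{-1}\bigl(\{|z|>M\}\cup\{\Im z<-1+1/M\}\cup\{\infty\}\bigr).$$
By Lemma \ref{lem:ext}, $g|_{N'}$ extends to a uniformly quasiconformal homeomorphism $\widetilde g$ of $\widehat\C$. Then $A=\widetilde g^{-1}(V')$ is a uniform quasidisk disjoint from $W$, and $A\cap N'\subset W'$.

If $A\cap N'=\emptyset$, Lemma \ref{lem:strip}(i) applies to the pair $W,A$. Otherwise $W'$ touches $W$. The set $W'\cap N'$ is connected, so $g$ maps it into a single region, which must be $V'$. Hence $A\cap N'=W'\cap N'$, and Lemma \ref{lem:strip}(ii) applies to the pair $h(A),h(W)$. In both cases the constants are uniform.
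\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:QC}]
Propositions \ref{prop:12} and \ref{prop:23} give $(1)\Rightarrow(2)\Rightarrow(3)$, and only the second implication uses the hypothesis on recurrent critical points.

Assume (3). Critical orbits in the Fatou set can accumulate on $\J$ only at parabolic points, so $P\cap\B$ is finite. Proposition \ref{prop:surg} then holds with $\phi=\id$. Lemma \ref{lem:unif} and Theorem \ref{thm:pairs} give (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
No David homeomorphism of $\widehat\C$ maps an immediate basin of a parabolic point of multiplicity $2$ onto a disk \cite[Theorem 1.7(1)]{LN24b}. Hence $(1)\Rightarrow(3)$. Lemma \ref{lem:basic}(iii) gives $(2)\Rightarrow(3)$.

Assume (3). Lemma \ref{lem:qd}, applied with $\phi=\id$, gives (2). Now let $\phi$ be the David map of Proposition \ref{prop:surg}. By Lemma \ref{lem:unif} and Theorem \ref{thm:pairs}, a quasiconformal homeomorphism $\psi$ maps $\phi(\J)$ onto a Schottky set. The map $\psi\circ\phi$ is a David homeomorphism, which gives (1).
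\end{proof}

\section{A round carpet with a recurrent critical point}\label{sec:ex}

We now prove Theorem \ref{thm:ex}.

\subsection{The quadratic model}

Let $f(z)=z^2+3/16$. The critical orbit $p_l=f^{\circ l}(0)$ increases to the fixed point $1/4$, which has multiplier $1/2$. The principal branch $h(z)=\sqrt{z-3/16}$ of $f^{-1}$ maps $\C\setminus(-\infty,1/4]$ into itself and attracts it to the fixed point $3/4$. Let $\kappa$ be the linearizing map with $\kappa(0)=1/4$, $\kappa'(0)=1$ and $\kappa(2\zeta)=h(\kappa(\zeta))$. It extends univalently to $\C\setminus(-\infty,0]$.

The lune $L=\kappa(\{|\arg\zeta|<\pi/4\})$ satisfies $h(L)=L$, and its closure lies in the open right half-plane. It is bounded by two analytic arcs from $1/4$ to $3/4$. By self-similarity at these two points, $L$ is a quasidisk.

For a small closed disk $B_1$ centered at $p_1$, put $B_0=f^{-1}(B_1)$ and $B_l=f^{\circ(l-1)}(B_1)$ for $l\geq1$. These sets are disjoint from each other and from $\overline L$. For $j\geq0$ let
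$$A_j=\overline L\cup[p_{j+1},1/4]\cup\bigcup_{l>j}B_l.$$
Each $A_j$ is a non-separating continuum in the right half-plane. It avoids $B_0,\dots,B_j$, and $h(A_{j+1})=A_j$.

\subsection{The initial parameter}

Let $R(z)=(z+\lambda)^4/z^2$, with $\lambda$ in a small punctured disk around $0$. The critical points are $c=\lambda$ and the points of the orbit $-\lambda\mapsto0\mapsto\infty$. On $\{|z|\geq1/2\}$ the map $R$ is close to $z^2$. So the immediate basin $U_0$ of $\infty$ is a quasidisk. Its boundary is close to the unit circle, moves holomorphically with $\lambda$, and contains a repelling fixed point $y$. There are three further fixed points, of size about $|\lambda|^{4/3}$, with multipliers close to $-2$.

Suppose that the orbit of $c$ avoids $\overline{U_0}$. Then each component of $R^{-n}(\overline{U_0})$ contains at most one critical value, which lies in its interior. By induction, the iterated preimages of $U_0$ are quasidisks with disjoint closures. We use the term \textit{rank} for these components as before.

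\begin{lemma}\label{lem:mis}
There is a parameter $\lambda_0$ at which some iterate $R^{\circ k_0}(c)$ is one of the three small fixed points, say $\beta$. No relation $R^{\circ n}(c)=\beta$ holds on an open set of parameters.
\end{lemma}

\begin{proof}
Put $a_n(\lambda)=R^{\circ n}(c)$. We have $a_1=16\lambda^2$ and $a_2=(1+16\lambda)^4/256$. For $n\geq2$ the rational function $a_n$ is regular at $0$, with $a_n(0)=256^{-2^{n-2}}$. Thus $a_{n+1}\not\equiv a_n$, which proves the second claim.

If the first claim fails, then $\{a_n\}$ is normal on the punctured disk by Montel's theorem. The set of parameters with $a_n\to\infty$ is then open and closed. It is empty, because for small $\lambda>0$ the interval $[16\lambda^2,1/2]$ is mapped into itself. So for $n\geq2$ the functions $a_n$ are uniformly bounded and have no zeros on the full disk. Since $a_n(0)\to0$, Hurwitz's theorem gives $a_n\to0$. This contradicts $a_n\geq16\lambda^2$ for $\lambda>0$.
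\end{proof}

\begin{lemma}\label{lem:data}
At the parameter $\lambda_0$ the following objects exist.
\begin{enumerate}[label=\normalfont(\roman*)]
\item A geometric disk $D$ centered at $c$ with $\overline D\cap P=\emptyset$, and branches $\eta_n$ of $R^{-n}$ near $\overline D$. These satisfy $\eta_0=\id$, $R\circ\eta_{n+1}=\eta_n$, $\eta_n\to\beta$, and $\eta_n(\overline D)\cap\overline D=\emptyset$ for $n\geq1$.
\item A Fatou component $W\Subset D$ of some rank $r\geq3$, and points $w_l\in D$, $l\geq1$, converging to a point $w_\infty\in\partial W$, with $R^{\circ k_l}(w_l)=\beta$. The forward orbits of $R(\overline W)$ and of all $R(w_l)$ avoid a fixed neighborhood of $\overline D$.
\item A quasiconformal homeomorphism $H$ of $\C$ with $H(L)=W$, $H(p_l)=w_l$ for $l\geq1$, and $H(A_0)\subset D\setminus\{c\}$.
\end{enumerate}
All these objects, except the fixed disk $D$, can be continued holomorphically to parameters near $\lambda_0$.
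\end{lemma}

\begin{proof}
Since $c\notin P$ and the preimages of $c$ are dense in $\J$, there is a backward orbit $c=z_0,z_1,\dots$ that converges to $\beta$. The $\eta_n$ will be the branches along it.

Since $R$ has degree $4$, some preimage of $\beta$ is not on the orbit of $c$. Take an iterated preimage of that point near $y$, and pull it back by the branch that fixes $y$. This gives a geometric sequence of preimages of $\beta$ that converges to $y$ and whose orbits avoid $c$.

Pull back $U_0$, $y$ and a tail of this sequence to a Fatou component whose closure lies in a linearizing neighborhood of $\beta$. Such a component exists because $\beta\notin\B$ and the diameters of the Fatou components tend to $0$. Then pull this configuration back repeatedly by the branch that fixes $\beta$. The forward orbits of all these configurations stay away from $c$, and so do $P$ and the points $z_n$, $n\geq1$. Choose $D$ so small that $2D$ avoids all of them and (i) holds. Finally, take one of the configurations very close to $\beta$ and pull it back along the orbit of $c$. This gives (ii).

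For (iii), map $(L,1/4)$ and $(W,w_\infty)$ to the lower half-plane with the marked point $0$, by quasiconformal homeomorphisms of the sphere. We choose the first map so that $[p_1,1/4]$ goes to a vertical segment. By self-similarity, the images of $p_l$ and $w_l$ tend to $0$ non-tangentially in the upper half-plane. After passing to an arithmetic subsequence of the $w_l$, the ratios of consecutive moduli in both sequences lie in a compact subset of $(0,1)$. The two sequences can then be matched by a map that preserves the real line and the family of circles around $0$, and that is bi-Lipschitz in logarithmic coordinates.

If we start the subsequence close enough to $w_\infty$ and take $B_1$ small, the composed map $H$ sends $A_0$ into $D\setminus\{c\}$. We modify $H$ away from $A_0$ so that it fixes $\infty$.

The set $\overline W\cup\{w_l\}$ moves holomorphically, since $\partial U_0$ and the linearization at $y$ do. We continue $H$ by extending this motion to the plane \cite{Slo91}.
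\end{proof}

\subsection{Construction of the parameter}

Put $w_0=c$. Given a large integer $n_l$, let $T_l$ be the component of $R^{-k_l}(\eta_{n_l}(D))$ near $w_l$, and put $\Theta=R^{\circ(k_l+n_l)}$ on $T_l$. For $l\geq1$ the map $\Theta\colon T_l\to D$ is conformal. For $l=0$ we will arrange that $c\in T_0$, and then it has degree $2$. In both cases $\Theta$ is the first return map to $D$. The set $T_l$ shrinks to $w_l$ as $n_l\to\infty$, provided that $\lambda\to\lambda_0$ when $l=0$. We write
$$\Psi_j=\Theta^{\circ(2^j-1)},\qquad\Phi_j=\Theta^{\circ2^j},$$
so that $\Phi_j=\Theta\circ\Psi_j$ and $\Psi_{j+1}=\Psi_j\circ\Phi_j$.

\begin{lemma}\label{lem:par}
There are a parameter $\lambda$, integers $n_l$, Jordan regions $D=E_{-1}\supset E_0\supset E_1\supset\cdots$ containing $c$, and univalent branches $g_j$ of $\Psi_j^{-1}$ near $H(A_j)$, with $g_0=\id$, such that the following hold for all $j\geq0$.
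\begin{enumerate}[label=\normalfont(\roman*)]
\item $\Psi_j(E_j)=T_j$ and $\diam E_j\leq2^{-j}$. The map $\Phi_j\colon E_j\to D$ is a branched covering of degree $2$ with critical point $c$.
\item $g_{j+1}$ takes values in $E_j$, $\Phi_j\circ g_{j+1}=g_j$, and $E_{j+1}=\Phi_j^{-1}(g_j(T_{j+1}))$.
\item $T_0\cap H(A_0)=\emptyset$, and $T_l\subset H(f^{\circ(l-1)}(\frac12B_1))$ for $l\geq1$.
\item All cycles other than $\infty$ are repelling.
\item $P$ avoids the closure of each component of rank $r$ other than $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $n_l$ and $E_l$ for $l<j$, and $g_l$ for $l\leq j$, have been defined on a parameter disk $\Lambda_j$. Suppose also that $\Psi_j(c)=w_j$ at a parameter $\lambda_j\in\Lambda_j$. For $j=0$ this holds at $\lambda_0$.

By Lemma \ref{lem:mis}, the function $R^{\circ k_j}(\Psi_j(c))-\beta$ has an isolated zero at $\lambda_j$. Since $\eta_n\to\beta$, Hurwitz's theorem shows that for large $n$ the equation
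$$R^{\circ k_j}(\Psi_j(c))=\eta_n(g_j(w_{j+1}))$$
has a solution $\lambda_{j+1}$, which tends to $\lambda_j$ as $n\to\infty$. Take $n_j=n$ large. At $\lambda_{j+1}$ we have $\Psi_j(c)\in T_j$ and $\Phi_j(c)=g_j(w_{j+1})$. Hence $\Psi_{j+1}(c)=w_{j+1}$.

Define $E_0=T_0$, and define $E_j$ for $j\geq1$ by the formula in (ii). Then (i) and (iii) hold at level $j$ on a small disk $\Lambda_{j+1}\Subset\Lambda_j$ around $\lambda_{j+1}$. On this disk the critical value $\Phi_j(c)$ lies in $g_j(H(B_{j+1}))$, which is disjoint from $g_j(H(A_{j+1}))$. So we may choose a branch $g_{j+1}=\Phi_j^{-1}\circ g_j$ that depends holomorphically on $\lambda$.

At $\lambda_{j+1}$ the map is postcritically finite, and $\infty$ is its only periodic critical point. Shrinking $\Lambda_{j+1}$, we may therefore assume that all other cycles of period at most $j$ are repelling on it. Any $\lambda\in\bigcap_j\Lambda_j$ satisfies (i)--(iv).

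For (v), work first at $\lambda_0$. Let $Y$ be the closure of the set of all points $R^{\circ n}(w_l)$ and $\eta_n(w_l)$, where $n,l\geq0$. Then $Y\cap\B$ consists of the points $R^{\circ n}(w_\infty)$ and $\eta_n(w_\infty)$. So $Y$ avoids the closures of the finitely many components of rank $r$ other than $W$. For the final parameter, the orbit of $c$ consists of excursions from some $T_l$ to some $T_{l'}$. Each excursion first follows the orbit of $w_l$ and then passes through the sets $\eta_n(T_{l'})$. If $\Lambda_0$ is small and the $n_l$ are large, all excursions stay in a prescribed neighborhood of $Y$. This gives (v).
\end{proof}

Fix this parameter. We have $\Phi_j(c)\in E_{j-1}$, so $\Phi_j(c)\to c$. We also have $\Psi_l(c)\to w_\infty$. This proves part (1) of Theorem \ref{thm:ex}.

A rational map with at most one infinite critical orbit in its Julia set has no Herman rings \cite{Yan17}. Together with (iv), this shows that every Fatou component is an iterated preimage of $U_0$. The closures of the Fatou components are disjoint.

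Put $W_j=g_j(W)$. The map $\Psi_j$ sends $E_j$, $W_j$ and $g_j(T_l)$, $l>j$, onto the disjoint sets $T_j$, $W$ and $T_l$. So $W_j$ and $g_j(T_l)$ lie in $E_{j-1}\setminus E_j$.

\begin{lemma}\label{lem:ruler}
Let $z\in E_m$ and $0<i<2^m$, and let $2^j$ be the largest power of $2$ that divides $i$. Then $\Theta^{\circ i}(z)\in g_j(T_l)$ for some $l>j$.
\end{lemma}

\begin{proof}
We use induction on $m$. Let $z\in E_{m+1}$. Its first $2^{m+1}-1$ returns split into blocks of lengths $2^m,2^{m-1},\dots,1$. By Lemma \ref{lem:par}(ii), the block of length $2^j$ starts in $E_j$ and ends in $g_j(T_{m+1})$, at time $2^m+\dots+2^j$. The induction hypothesis applies to the times inside each block.
\end{proof}

Write $\Phi_j=R^{\circ m_j}$ on $E_j$. Applying the lemma to $c$, we obtain
\begin{equation}\label{eq:history}
R^{\circ n}(c)\in E_{j-1}\setminus E_j\ \Longrightarrow\
R^{\circ n}(c)\in\bigcup_{l>j}g_j(T_l),\quad n\geq m_j,\quad R^{\circ(n-m_j)}(c)\in E_j.
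\end{equation}
Indeed, such a visit is the $i$-th return for an odd multiple $i$ of $2^j$. Then $i-2^j$ is zero or divisible by $2^{j+1}$.

\subsection{Geometry of the Fatou components}

By Lemma \ref{lem:par}(iii), we can modify $H$ inside the sets $B_l$, $l\geq1$, to a quasiconformal map $H_0$ with $H_0(p_l)=\Psi_l(c)$ and $H_0(B_l)=H(B_l)$. The next lemma is an instance of the Thurston--Sullivan pullback argument.

\begin{lemma}\label{lem:pull}
There are uniformly quasiconformal homeomorphisms $H_j$ of $\C$ such that $H_j\circ h^{\circ j}=g_j\circ H_0$ on $A_j$ and $\Phi_j\circ H_{j+1}=H_j\circ f$ on $f^{-1}(A_0)$.
\end{lemma}

\begin{proof}
Suppose that $H_j$ has been constructed. Then $H_j(A_0)=g_j(H(A_j))\subset E_{j-1}$. Moreover, $H_j(p_1)=g_j(\Psi_{j+1}(c))=\Phi_j(c)$.

Write $\Phi_j=M\circ\chi^2$, where $\chi\colon E_j\to\D$ is conformal with $\chi(c)=0$, and $M\colon\D\to D$ is M\"obius. To invert $\Phi_j$ on $H_j(A_0)$, we need $M^{-1}$ only within distance $O(2^{-j})$ of $c$, and $\chi^{-1}$ only within distance $O(2^{-j/2})$ of $0$. Apply Lemma \ref{lem:ext} to both maps. We obtain a $K_j$-quasiregular map $\widetilde\Phi_j\colon\C\to\C$ of degree $2$ that agrees with $\Phi_j$ on $\Phi_j^{-1}(H_j(A_0))$. Here $K_j=1+O(2^{-j/2})$.

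The map $H_j$ sends the critical value of $f$ to that of $\widetilde\Phi_j$. So it has two lifts $H_{j+1}$ with $\widetilde\Phi_j\circ H_{j+1}=H_j\circ f$. Since $A_{j+1}$ is connected, one of them satisfies $H_{j+1}\circ h^{\circ(j+1)}=g_{j+1}\circ H_0$ on $A_{j+1}$. Its dilatation is at most $K_j$ times that of $H_j$, and $\prod_jK_j<\infty$.
\end{proof}

Thus $W_j=H_j(L)$. For $j\geq1$ put $W_j'=H_j(-L)$. Then $W_j$ and $W_j'$ are the two components of $\Phi_{j-1}^{-1}(W_{j-1})$. For $j\geq1$ we also have $E_j\subset H_j(B_0)$.

Let $N$ be a Jordan neighborhood of $\overline L$ that lies in the right half-plane and avoids $B_0$. The set $H_j(A_0)$ lies in $\Phi_{j-1}^{-1}(E_{j-2})$. So it is surrounded in $E_{j-1}$ by an annulus whose modulus tends to $\infty$. By quasisymmetry, $H_j(\pm N)\subset E_{j-1}$ for all large $j$. After shrinking $N$, we have
\begin{equation}\label{eq:collar}
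H_j(N)\subset E_{j-1}\setminus E_j\quad(j\geq0),\qquad H_j(-N)\subset E_{j-1}\setminus E_j\quad(j\geq1).
\end{equation}

We call the components $W_j$, the components $W_j'$, and the other components of rank $r$ \textit{distinguished}. Their \textit{collars} are, respectively, $H_j(N)$, $H_j(-N)$, and fixed Jordan neighborhoods that avoid $P$. For a Fatou component $V$ of rank at least $r$, let $t(V)\geq0$ be the first time at which its image is distinguished.

\begin{lemma}\label{lem:univ}
Let $t=t(V)$. The branch of $R^{-t}$ that maps $R^{\circ t}(V)$ to $V$ is univalent on the collar of $R^{\circ t}(V)$.
\end{lemma}

\begin{proof}
The collars avoid $0$ and $\infty$. So if the claim fails, the $n$-th pullback of the collar along the orbit of $V$ contains $c$, for some $1\leq n\leq t$. Then $R^{\circ n}(c)$ lies in the collar. By \eqref{eq:history} and \eqref{eq:collar}, the orbit of $c$ avoids $H_j(-N)$, because $g_j(T_l)\subset H_j(A_0)$. Hence the collar is $H_j(N)$ for some $j$.

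By \eqref{eq:history} again, $n\geq m_j$ and the $m_j$-th pullback of the collar meets $E_j$. It is then contained in $E_j$, since $E_j$ is a component of $R^{-m_j}(D)$. So $R^{\circ(t-m_j)}(V)$ is $W_{j+1}$ or $W'_{j+1}$. This contradicts the minimality of $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
It remains to prove (2). Fix a Jordan neighborhood $N'\Subset N$ of $\overline L$, and use it to define inner collars $H_j(\pm N')$. Fix inner collars for the other distinguished components as well. By Lemmas \ref{lem:univ}, \ref{lem:pull} and \ref{lem:ext}, the map $R^{\circ t(V)}$ agrees on the pullback of the inner collar with a uniformly quasiconformal homeomorphism $\psi_V$ of $\widehat\C$. In particular, the Fatou components are uniform quasidisks.

We next show that small relative distance persists under this iterate. Suppose that $V'\neq V$ and $\Delta(V,V')$ is small. Put $t=t(V)$ and $V_*=R^{\circ t}(V)$. Then $\Delta(V_*,\psi_V(V'))$ is small. The inner collar of $V_*$ contains a neighborhood of $V_*$ of width $\asymp\diam V_*$. So $\psi_V(\overline{V'})$ contains a continuum $C$ in the inner collar with $\Delta(V_*,C)$ small. This continuum lies in the closure of $R^{\circ t}(V')$ and avoids $\overline{V_*}$. Thus $R^{\circ t}(V')\neq V_*$, and these two components have small relative distance.

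Suppose now that there is a sequence of pairs with relative distance tending to $0$. Let $\mathcal M$ be the family of distinguished components and their forward images. It contains all components of rank at most $r$. Apply the preceding observation to the member of each pair with the larger value of $t$, setting $t=-1$ for ranks below $r$. We obtain such a sequence of pairs in $\mathcal M$. Apply it again, to the member of larger rank. We obtain pairs $V\neq V'$ in $\mathcal M$ with $\Delta(V,V')\to0$, where $V$ is distinguished and the rank of $V'$ is at most that of $V$.

For each $V$ there are only finitely many such $V'$. Hence $V\in\{W_j,W_j'\}$ with $j\to\infty$, and $V'$ eventually meets the collar of $V$, which lies in $E_{j-1}$. The possibilities for $V'$ are as follows.
\begin{itemize}
\item $V'$ is the other one of $W_j,W_j'$. Then $\Delta(V,V')$ is bounded below by Lemma \ref{lem:pull}.
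\item $V'=W_i'$ with $i<j$. Then $V'$ avoids $E_i\supset E_{j-1}$.
\item $V'$ has rank at most $r$. Then $V'$ avoids $E_{j-1}$ for large $j$.
\item $V'$ is a forward image of $W_j$. By Lemma \ref{lem:ruler}, the orbit of $W_j$ returns to $D$ only in the sets $W_i$ and $g_i(T_l)$ with $i<j$. These avoid $E_{j-1}$.
\end{itemize}
Each case gives a contradiction. So the Fatou components are uniformly relatively separated. By Lemma \ref{lem:strip}(i) and Theorem \ref{thm:pairs}, or directly by \cite[Theorem 1.1]{Bon11}, a quasiconformal homeomorphism maps them all onto geometric disks. These disks have disjoint closures and $\J$ has empty interior, so the image of $\J$ is a round Sierpi\'nski carpet.
\end{proof}

\end{document}
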